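# Phase diagram and nucleation times of homophily-based group self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korbel, Lindner, Pham, Hanel and Thurner modeled social groups as self-assembling clusters of multidimensional spins. For purely intra-group interactions, their mean-field calculation gave a first-order transition between two phases and suggested that cooling never creates large groups. We analyze the fully connected model rigorously for a large number $n$ of individuals, any number of opinions and any strength of inter-group heterophily. There are four equilibrium phases with explicit boundaries. In one of them, a single large group faces a fragmented opposition. We also determine the binodal temperature and show that the spinodal temperature does not vanish. A macroscopic like-minded group forms in polynomial time if and only if $T=O(J\ln n)$, where $J$ is the coupling. For $J\ln n\ll T\ll Jn/\ln n$, the logarithm of the formation time is asymptotic to $(T/2J)\ln^2[T/(J\ln n)]$.

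---

When particles bind into clusters, the number of microstates grows faster than exponentially, and this changes the thermodynamics [1]. Societies are a natural example, because people sort themselves into groups of similar individuals [2]. Group formation has been described as a payoff-driven transition [3] and, in an agent-based model, as nucleation [4].

Korbel *et al.* [5] joined group formation and opinion dynamics in one Hamiltonian. They obtained its phase diagram from a self-consistency equation and from simulations with $n=50$, with the inter-group term switched off. They found a *binodal* temperature above which a large group falls apart. They also concluded that the *spinodal* temperature, below which large groups arise spontaneously, tends to zero in zero field.

The closest rigorous work that we know concerns partitions without opinions. Gösgens *et al.* [6] gave a partition the weight $p/(1-p)$ for each pair of elements in a common block. They proved that a single block takes over at $p-\tfrac12\sim\ln n/(2n)$, and that size-biased block sizes are asymptotically Poisson at $p=\tfrac12$. Their model has neither heterophily nor dynamics. For the mean-field Potts model with a fixed number of colors, the onset of metastability was located in [7].

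Here we treat the model of [5] with both interactions and without a mean-field approximation. We derive the equilibrium phases, the group-size distribution and both limits of metastability. All proofs are in the Supplemental Material (SM).

*Model.—* Individual $i\in\{1,\dots,n\}$ has an opinion vector $\mathbf s_i\in\{-1,1\}^G$. Dot products and norms are normalized so that $\mathbf s_i\cdot\mathbf s_i=1$. A configuration $x$ consists of the opinions and a partition of the individuals into groups. We write $i\sim j$ for members of the same group. With all pairs in contact and no external field, the group Hamiltonians of [5] sum to

$$H=-\phi J\sum_{i<j,\ i\sim j}\mathbf s_i\cdot\mathbf s_j+(1-\phi)J\sum_{i<j,\ i\not\sim j}\mathbf s_i\cdot\mathbf s_j ,$$

where $J>0$ and $0\le\phi\le1$. Put $\theta=T/J$, $\varepsilon=1-\phi$, $\mathbf M_B=\sum_{i\in B}\mathbf s_i$ for a group $B$, and $\mathbf M=\sum_i\mathbf s_i$. Up to a constant factor, the Boltzmann weight is

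$$w(x)=\exp\Big\{\frac1{2\theta}\Big(\sum_B|\mathbf M_B|^2-\varepsilon|\mathbf M|^2\Big)\Big\}.\tag{1}$$

The equilibrium law is $\mu=w/Z$.

We use the Metropolis moves of [5] in continuous time. Each individual has two Poisson clocks of rate one. At the first, it proposes to flip a uniformly chosen opinion. At the second, it proposes a uniformly chosen new place: another group, or being alone if it is not alone already. A proposal $x\to y$ is accepted with probability $\min\{1,w(y)/w(x)\}$. Proposals are symmetric, so the process is reversible for $\mu$.

Throughout, $G$ and $\phi$ are fixed and $n\to\infty$. "With high probability" (w.h.p.) means with probability tending to one.

*Equilibrium phases.—* Energies are of order $Jn^2$, while the entropy of partitions is of order $n\ln n$. We therefore set

$$T=\frac{Jn}{b\ln n}\tag{2}$$

with $b>0$ fixed. Define

$$b_1=\begin{cases}2+\sqrt{\dfrac{3-4\phi}{1-\phi}},&\phi<\frac23,\\[2mm] 2/\phi,&\phi\ge\frac23,\end{cases}
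\qquad
b_2=\begin{cases}2+2\sqrt{\dfrac{3-4\phi}{2-4\phi}},&\phi<\frac12,\\[1mm] \infty,&\phi=\frac12,\\ 1/(2\phi-1),&\frac12<\phi<\frac23,\\ b_1,&\phi\ge\frac23,\end{cases}$$

and

$$a_*=\frac{2(1-\phi)-1/b}{3-4\phi}.$$

**Theorem 1.** *Let $a_1\ge a_2\ge\dots$ be the group sizes divided by $n$. Under (2), the following limits hold in probability.*

| Phase | Range | $(a_1,a_2,a_3)$ | $\lvert\mathbf M\rvert/n$ |
|---|---|---|---|
| Disordered | $b<b_1$ | $(0,0,0)$ | $0$ |
| Opposition | $b_1<b<b_2$ | $(a_*,0,0)$ | $2a_*-1$ |
| Consensus | $b>b_2,\ \phi>\frac12$ | $(1,0,0)$ | $1$ |
| Polarized | $b>b_2,\ \phi<\frac12$ | $(\frac12,\frac12,0)$ | $0$ |

*In each macroscopic group, all but $o(n)$ members share one opinion vector. In the opposition and polarized phases, all but $o(n)$ individuals outside the largest group hold the opposite vector.*

The transition at $b_1$ is of first order for every $\phi$. At $\phi=1$ it lies at $b=2$, which matches the threshold of [6].

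The opposition phase exists exactly when $\phi<2/3$. Its dissenters agree with one another but remain in small groups. They gain energy by opposing the majority, and they keep their partition entropy. On further cooling, they join the majority continuously if $1/2<\phi<2/3$, and they condense abruptly into a second camp if $\phi<1/2$. The continuous line ends on the first-order line at $(\phi,b)=(2/3,3)$.

*Group-size distribution.—* The small groups follow the same law in both phases where they hold a positive fraction of the population.

**Proposition 2.** *In the disordered phase let $\nu=n$. In the opposition phase let $\nu$ be the number of individuals outside the largest group, and disregard that group. Define $r$ by $re^r=\nu$. W.h.p., for every interval $I\subset\{1,\dots,n\}$, the number $N_I$ of groups with size in $I$ satisfies*

$$\Big|N_I-\sum_{k\in I}\frac{r^k}{k!}\Big|\le\sqrt n\,\ln n .$$

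The sizes are thus asymptotically Poisson with mean $r\sim\ln n$, as in a uniform partition [6]. For large $n$, the disordered phase does not consist of isolated individuals.

*Binodal temperature.—* As in [5], the binodal is the temperature above which large groups cannot persist. Let $\tau_\downarrow$ be the first time at which every group is smaller than $\delta n$, and put $\kappa=\max\{\frac12,2\phi-1\}$.

**Theorem 3.** *Assume (2) and fix $0<\delta<\min\{1/2,1/b\}$.*

*(a) If $b\kappa<1$, then $\max_x\mathbb E_x\tau_\downarrow\le n^{O(1)}$.*

*(b) If $b\kappa>1$, there are $\Gamma>0$ and an initial law with a unanimous macroscopic group such that $\tau_\downarrow\ge e^{(\Gamma-o(1))n\ln n}$ w.h.p. For $\phi=1$, one may start from a single unanimous group and take $\Gamma=(b-1)^2/(2b)$.*

Hence

$$T_B\sim\max\{\tfrac12,\,2\phi-1\}\,\frac{Jn}{\ln n}.$$

For $\phi=1$, this is twice the equilibrium transition temperature.

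*Spinodal temperature.—* Let $\tau_\uparrow$ be the first time at which some group contains at least $cn$ individuals with identical opinion vectors.

**Theorem 4.** *Let $T\ge J/n$. In (a) and (b), fix $0<c<2^{-G}$.*

*(a) We have $\max_x\mathbb E_x\tau_\uparrow\le n^{O(1)}$ if and only if $T=O(J\ln n)$.*

*(b) Let $J\ln n\ll T\ll Jn/\ln n$, and start from a uniformly random configuration, that is, from equilibrium at infinite temperature. Then w.h.p.*

$$\ln\tau_\uparrow=(1+o(1))\,\frac{T}{2J}\,\ln^2\frac{T}{J\ln n}.\tag{3}$$

*The right side also bounds $\ln\max_x\mathbb E_x\tau_\uparrow$ from above.*

*(c) The constant $2^{-G}$ is optimal. If $c>2^{-G}$ and $T=O(J\ln n)$, some initial configuration has $\mathbb E_x\tau_\uparrow\ge e^{\Omega(n/\ln n)}$.*

Cooling therefore does create large groups in zero field, and the spinodal scale $T_S\asymp J\ln n$ diverges with $n$. The leading term (3) is independent of $\phi$ and $G$.

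Equation (3) has a heuristic reading in the spirit of Becker and Döring [8]. A unanimous group of size $k$ gains members at a rate of about $\ln n$ and loses them at a rate of about $ke^{-k/\theta}$. Multiplying the ratios of these rates up to the critical size $\theta\ln(\theta/\ln n)$ gives (3). This argument treats the other groups as a fixed reservoir. The proof makes no such assumption.

*Discussion.—* Our results confirm the first-order transition of [5] and locate it for every $\phi$. They show that heterophily adds two phases, and they replace the vanishing spinodal by a nucleation law. Hysteresis is broad because $T_B/T_S$ is of order $n/\ln^2n$. Part (c) of Theorem 4 comes from frozen states with several parties, which resemble the jammed states of social balance [9].

The analysis has limitations. It covers complete interaction networks in zero field, and not the sparse networks used in [5] to fit the Pardus data. The results are asymptotic and the polynomial bounds are not optimized, so they make no quantitative prediction at $n=50$. Theorem 3(b) gives only a lower bound on the lifetime.

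---

# Supplemental material

All estimates are for sufficiently large $n$. For a set $A$ of configurations, $w(A)=\sum_{x\in A}w(x)$. The number of groups is $K$.

We use two standard facts [10]. First, for $z_k\ge0$ and $t>0$, the exponential formula gives

$$\sum_{\substack{\text{partitions of }\nu\text{ points}\\ \text{into }K\text{ groups}}}\ \prod_Bz_{|B|}\le\frac{\nu!}{t^{\nu}}\,\frac1{K!}\Big(\sum_{k\ge1}\frac{z_kt^k}{k!}\Big)^K.\tag{S1}$$

Second, with $re^r=\nu$, the Bell numbers satisfy $\mathcal B_\nu\sim\nu!\,r^{-\nu}e^{e^r-1}/\sqrt{2\pi\nu(r+1)}$. Hence, for large $\nu$,

$$\mathcal B_\nu\ge\frac{\nu!\,e^{e^r-1}}{\nu\,r^{\nu}}\ge\frac{\nu!}{(\ln\nu)^\nu}.\tag{S2}$$

It follows that $\ln\mathcal B_\nu=\nu\ln n+O(n\ln\ln n)$, uniformly for $\nu\le n$.

## Derivation of the phase diagram

**Variational principle.** Call a group *large* if its size exceeds $n/\ln n$. Write $a_B=|B|/n$, $\mathbf m_B=\mathbf M_B/n$ and $\mathbf m=\mathbf M/n$, and define

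$$S(x)=1-\sum_{B\text{ large}}a_B+\frac b2\Big(\sum_{B\text{ large}}|\mathbf m_B|^2-\varepsilon|\mathbf m|^2\Big).$$

At most $2^{Gn}(1+\ln n)^nn^{n-N}$ configurations have exactly $N$ individuals in large groups. The other groups contribute at most $bn/2$ to $\ln w$. Thus, for every set $A$,

$$w(A)\le\exp\{n\ln n\,[\max_AS+o(1)]\}.\tag{S3}$$

Fix one opinion coordinate, and let $p$ be the absolute value of that coordinate of $\mathbf m_B$ for the largest group. The same coordinate of $\mathbf m$ has absolute value at least $(p-1+a_1)_+$. The function $p^2-\varepsilon(p-1+a_1)_+^2$ is nondecreasing on $[0,a_1]$, and strictly increasing unless $\varepsilon=a_1=1$. For the other groups use $|\mathbf m_B|\le a_B\le\frac12$. Averaging over coordinates gives

$$S(x)\le F(\mathbf a):=1+\sum_i\psi(a_i),\qquad\psi(a)=\frac b2\big[a^2-\varepsilon(2a-1)_+^2\big]-a,\tag{S4}$$

where $\mathbf a$ lists the fractions of the large groups.

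Conversely, fix a unanimous group of size $\lfloor an\rfloor$ with opinion $\sigma$. Give the other individuals opinions $\pm\sigma$ so that $|\mathbf m|=(2a-1)_++o(1)$, and let their partition be arbitrary. By (S2), this set $I_a$ of configurations satisfies

$$w(I_a)\ge\exp\{n\ln n\,[1+\psi(a)-o(1)]\}.\tag{S5}$$

Two opposite unanimous groups of equal size (up to one member) attain $F(\frac12,\frac12)=b/4$ in the same sense.

**Maximization.** Decreasing nonnegative sequences with sum at most one form a compact set under pointwise convergence. On this set $F$ is upper semicontinuous, so it has a maximizer.

The function $\psi$ is strictly convex on $[0,\frac12]$. A maximizer therefore has at most one entry in $(0,\frac12)$, and if it has one, its entries sum to one. It would then equal $(\frac{1+u}2,\frac{1-u}2)$ with $0<u<1$, where

$$F=\frac b4\big[1+(2\phi-1)u^2\big].$$

For $\phi\ne\frac12$ this has no interior maximum. For $\phi=\frac12$ it equals $1+\psi(1)$, which is not maximal because $\psi'(1)=-1$. The remaining candidates are the zero sequence, a single entry $a\in[\frac12,1]$, and $(\frac12,\frac12)$.

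Write $\psi(a)=a[\frac b2h(a)-1]$ with $h(a)=a-\varepsilon(2a-1)_+^2/a$. There are two cases.

- If $\varepsilon\le\frac13$, then $h$ is increasing and $\max h=\phi$.
- If $\varepsilon>\frac13$, then $h$ is maximal at $\hat a=\sqrt{\varepsilon/(4\varepsilon-1)}\in(\frac12,1)$, with value $4\varepsilon-2\sqrt{\varepsilon(4\varepsilon-1)}$.

In both cases $2/\max h=b_1\ge2$. So zero is the unique maximizer for $b<b_1$, and is not a maximizer for $b>b_1$.

Let $b>b_1$. The derivative

$$\psi'(a)=b\,[a-2\varepsilon(2a-1)_+]-1\tag{S6}$$

is affine on $[\frac12,1]$, with $\psi'(\frac12)>0$ and $\psi'(1)=b(2\phi-1)-1$. The best single entry is therefore $1$ if $b(2\phi-1)\ge1$, and $a_*$ otherwise. The corresponding values are

$$1+\psi(1)=\frac{b\phi}2,\qquad1+\psi(a_*)=\frac12+\frac b8+\frac{(b-2)^2}{8b(3-4\phi)}.$$

For $\phi\ge\frac23$, the inequality $b>2/\phi$ implies $b(2\phi-1)>1$. For $\frac12<\phi<\frac23$, at $b=b_1$ we have $\psi'(\hat a)=0$, hence $\psi'(1)<0$ and $b_1<b_2$.

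For $\phi\ge\frac12$, the best single entry strictly beats $b/4$. For $\phi<\frac12$, the inequality $b/4>1+\psi(a_*)$ is equivalent to $(b-2)^2(2-4\phi)>4(3-4\phi)$. This means $b>b_2$, and here $b_2>4>b_1$.

**Conclusion.** In each range of Theorem 1 the maximizer is unique and its value is attained by the constructions above. By (S3), $S\ge\max F-o(1)$ w.h.p. Compactness and upper semicontinuity then give convergence of the $a_i$.

Moreover, (S4) must be an asymptotic equality. In each coordinate this forces $|m_B|-a_B\to0$ for every macroscopic group and, if $\varepsilon>0$, $|m|\to(2a_1-1)_+$. These limits give the statements about opinions. The only remaining one is $\mathbf m\to0$ in the disordered phase at $\varepsilon=0$, which is proved in the next section. ∎

## Derivation of the group-size distribution

Put $\delta=\min\{\frac14,\frac1{2b}\}$. Condition on all opinions, on the members of the macroscopic group if there is one, and on the event that all other groups have size at most $\delta n$. By Theorem 1 this event holds w.h.p., and we may assume $\nu\asymp n$.

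In the conditional law, each group $B$ has a weight between $1$ and $v_{|B|}$, where $v_k=e^{k^2/2\theta}$. The normalization is at least $\mathcal B_\nu/2$, because at most $2^n\mathcal B_{\nu-\lceil\delta n\rceil}=o(\mathcal B_\nu)$ partitions have a group larger than $\delta n$.

We claim that

$$\Delta:=\sum_{k\le\delta n}(v_k-1)\frac{r^k}{k!}=O(\ln^2n).$$

For $k\le\sqrt\theta$ we have $v_k-1\le k^2/\theta$, so these terms sum to at most $e^r(r^2+r)/\theta=O(\ln^2n)$. Each later term is at most $(e\,r\,n^{1/4}/\sqrt\theta)^k$, and these sum to $o(1)$.

Let $\bar N_I=\sum_{k\in I}r^k/k!\le e^r$. Summing (S1) over $K$ and using (S2) gives, for $|t|\le1$,

$$\mathbb E\,e^{tN_I}\le2n\exp\{(e^t-1)\bar N_I+e\Delta\}.$$

Take $t=\pm\sqrt n\ln n/(2e^r)$, and use $e^t-1-t\le t^2$ and $e^r\asymp n/\ln n$. A deviation larger than $\sqrt n\ln n$ then has probability $e^{-\Omega(\ln^3n)}$. A union bound over intervals proves Proposition 2.

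Finally, let $\varepsilon=0$ and $b<b_1$. For any fixed opinions, the partitions with all groups of size at most $\delta n$ have total weight at most $n\mathcal B_ne^\Delta$. Also $Z\ge2^{Gn}\mathcal B_n$. For fixed $\eta>0$, only a fraction $e^{-\Omega(n)}$ of opinion assignments has $|\mathbf m|>\eta$. Hence $\mathbf m\to0$. ∎

## Two bounds on hitting times

Let $\tau_A$ be the hitting time of a set $A$. Both lemmas are standard in form. The second adapts the random-path method [11] to an absorbing chain, as in [12].

**Lemma S1.** *If the initial law, possibly restricted to an event, is at most $w/W$ pointwise, then on that event $\mathbb P(\tau_A\le t)\le(1+2nt)\,w(A)/W$.*

*Proof.* Each clock ring applies a kernel that preserves $w$. The expected number of rings up to time $t$ is $2nt$. ∎

**Lemma S2.** *Let $\theta\ge1/n$. Suppose that each $x\notin A$ is assigned a random path $x=Y_0,\dots,Y_n$, whose consecutive states are equal or one move apart. Define*

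$$\rho_j(y)=\sum_{x\notin A}\frac{w(x)}{w(y)}\,\mathbb P(Y_j=y\mid Y_0=x).$$

*If $\rho_j\le Q$ for all $j$ and $\rho_n\le\frac14$, then $\max_x\mathbb E_x\tau_A\le n^7Q$.*

*Proof.* Let $q$ denote the jump rates, and put

$$\|f\|^2=\sum_yw(y)f(y)^2,\qquad\mathcal E(f)=\tfrac12\sum_{y,z}w(y)q(y,z)[f(y)-f(z)]^2.$$

Every move is proposed at rate at least $1/n$. The weight carried from $y$ to $z\ne y$ at a given step is therefore at most

$$Q\min\{w(y),w(z)\}\le nQ\,w(y)q(y,z).$$

Let $f$ vanish on $A$. By Cauchy–Schwarz,

$$f(x)^2\le2\,\mathbb Ef(Y_n)^2+2n\sum_j\mathbb E[f(Y_j)-f(Y_{j-1})]^2 .$$

Summing with weights $w(x)$ gives $\|f\|^2\le\frac12\|f\|^2+4n^3Q\,\mathcal E(f)$. The process killed on $A$ thus has lowest eigenvalue at least $1/(8n^3Q)$, and

$$\mathbb P_x(\tau_A>t)\le\mu(x)^{-1/2}e^{-t/(8n^3Q)}.$$

By (1), $\ln(1/\mu(x))\le n\ln n+Gn\ln2+n^2/\theta\le2n^3$. Integrating the minimum of this tail bound and $1$ gives $\mathbb E_x\tau_A\le8n^3Q(1+n^3)$. ∎

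Shorter paths are extended by staying at their endpoints. We also use the following consequence of (1). Moving an individual with opinion $\sigma$ from $B$ to $B'$, which may be empty, changes $\ln w$ by

$$\frac{\sigma\cdot\mathbf M_{B'}-\sigma\cdot\mathbf M_B+1}{\theta}.\tag{S7}$$

This is at least $-(|B|+|B'|)/\theta$, and it does not involve $\phi$.

## Derivation of the binodal temperature

**Proof of Theorem 3(a).** Fix an integer $k$ with $k(1-b\kappa)>2$. Let the largest group $B$ have size at least $\delta n$. Choose $k$ of its members uniformly and move them, one at a time, into a new group. Then, in each coordinate where the original value $P$ of $\mathbf M_B$ has $|P|>n/2$, set their opinions to $-\operatorname{sign}P$.

This path has bounded length. Each configuration has $O(n^2)$ neighbors, and each move changes $\ln w$ by $O(\ln n)$. Hence $Q=n^{O(1)}$.

Consider one coordinate. Let $M$ be the original value of $\mathbf M$ there, and let $d,d'$ be the sums of the movers' opinions before and after. The decrease of $\ln w$ along the path is the average over coordinates of

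$$\frac{dP-\varepsilon(d-d')M+O(k^2)}\theta .$$

If $|P|\le n/2$, then $d'=d$ and $dP\le kn/2$. Otherwise assume $P>n/2$, by symmetry. Then $M\ge2P-n$ and $d'=-k$. A mover with opinion $-1$ contributes $-P<0$ to the numerator. A mover with opinion $+1$ contributes

$$P-2\varepsilon M\le P-2\varepsilon(2P-n)\le\kappa n,$$

as one checks at $P=n/2$ and $P=n$. So the endpoint $y$ satisfies $w(x)/w(y)=O(n^{kb\kappa})$.

Given $y$, we recover $x$ and the movers by naming the new group, the remainder of $B$, and the old opinions. There are at most $n^22^{Gk}$ possibilities, and each choice of movers has probability $O(n^{-k})$. Thus $\rho_n=O(n^{2-k(1-b\kappa)})=o(1)$, and Lemma S2 applies. ∎

**Proof of Theorem 3(b).** By (S6), $\psi'(0)=-1$ and $\max\psi'=b\kappa-1>0$. Let $a_0$ be the first zero of $\psi'$.

If $b>2$, then $a_0=1/b<\frac12$. If $b\le2$, then $\phi>\frac34$, the function $\psi'$ is strictly increasing, and $\frac12\le a_0<1$. In both cases $a_0>\delta$, and some $a'>a_0$ has $\Gamma:=\psi(a')-\psi(a_0)>0$.

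Start from $\mu$ conditioned on $I_{a'}$. The largest group size changes by at most one per move. Before $\tau_\downarrow$, the process must therefore visit the set $A$ where this size equals $\lfloor a_0n\rfloor$. Since $\psi\le0$ on $[0,a_0]$, (S4) gives $S\le1+\psi(a_0)+o(1)$ on $A$. By (S3) and (S5),

$$w(A)/w(I_{a'})\le e^{-(\Gamma-o(1))n\ln n}.$$

Lemma S1 completes the proof. For $\phi=1$, take $a_0=1/b$ and $a'=1$. ∎

## Upper bound on the formation time

Assume $1/n\le\theta=o(n/\ln n)$, and put

$$\Lambda=\max\{1,\theta/\ln n\},\qquad\lambda=\min\{\theta,\tfrac1{500}\ln n\},\qquad\gamma=2^{-G}-c .$$

We show that, for every fixed $\eta\in(0,1)$,

$$\max_x\mathbb E_x\tau_\uparrow\le n^{O(1)}\exp\Big\{\frac{(1+o(1))\,\theta\ln^2(C\Lambda/\eta)}{2(1-\eta)}\Big\},\tag{S8}$$

where $C$ depends only on $G$ and $c$. This gives the "if" part of Theorem 4(a). Letting $\eta\to0$ and using Markov's inequality gives the upper bounds in Theorem 4(b).

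We apply Lemma S2 with two kinds of path. Their contributions to $\rho_j$ add.

**Configurations with $K\ge n/\lambda$: dissolving a group.** Here $\lambda\ge1$, and at least $n/(2\lambda)$ groups have size at most $2\lambda$. Choose one of these uniformly. Send its members, in order of their labels, to distinct, uniformly chosen other groups from the same collection.

Each choice has probability at most $4\lambda/n$. By (S7), each move lowers $\ln w$ by at most $4$. The endpoint and the set of $j$ movers determine the start and all choices. The contribution to $\rho_n$ is therefore at most

$$\sum_j\binom nj\Big(\frac{4\lambda}n\Big)^{j+1}e^{4j}\le\frac{4\lambda}n\,e^{4e^4\lambda}\le\frac{4\lambda}{\sqrt n}=o(1).$$

At an intermediate step we must also name the remainder of the dissolving group. The contribution to every $\rho_j$ is thus at most $n$.

**Configurations with $K<n/\lambda$: growing a group.** Let $\sigma$ be a most common opinion vector, so it has at least $2^{-G}n$ holders. The *load* of a group is its number of holders of $\sigma$. Outside the target set, all loads are below $cn$.

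For each $x$ we will fix a collection of groups, breaking ties by a deterministic rule. The *seed* is the group in this collection with the largest $\sigma\cdot\mathbf M_B$. The *donors* are specified holders of $\sigma$ in its other groups. The path moves $k$ donors, drawn uniformly without replacement, into the seed.

Each move raises $\sigma\cdot\mathbf M_B$ by one for the seed, and does not raise it for any other group. By (S7), the $i$-th move therefore increases $\ln w$ by at least $i/\theta$.

Each $x$ will also receive one of at most $n^2$ labels, which records $\sigma$, the case below, and its parameters. Suppose that each donor is drawn with probability at most $P$. Suppose also that, given the label, the current configuration and the seed, there are at most $R_i$ ways to undo move $i$. Summing over labels and seeds, the contribution to $\rho_j$ for $j\le k$ is at most

$$n^3\prod_{i=1}^jPR_i\,e^{-i/\theta},\tag{S9}$$

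with the product bounded uniformly over labels. We take $k=O(\theta\ln n+\ln n)$, so $k=o(n)$.

*Case 1: $\theta>n/\ln^4n$.* Use all groups, and all holders of $\sigma$ outside the seed. There are at least $\gamma n$ donors, so $P\le2/(\gamma n)$. Also $R_i\le n^2$. Hence $PR_i\le2n/\gamma=\Lambda^{1+o(1)}$.

In the other two cases, $\theta\le n/\ln^4n$. Put $\delta=\gamma/16$.

*Case 2: two groups have load at least $\delta n$.* Use these two groups. Take $\lfloor\delta n/2\rfloor$ donors from the one that is not the seed, so that it keeps a load of at least $\delta n/2$. At most $2/\delta$ groups have such a load. Hence $R_i\le2n/\delta$ and $P\le4/(\delta n)$, and $PR_i\le8/\delta^2$.

*Case 3: at most one group has load at least $\delta n$.* Set that group aside, if it exists. The others have total load at least $\gamma n$.

Let $\ell_0$ be the smallest of $1,2,4,\dots$ that is at least $\gamma\lambda/8$. Either $\ell_0=1$ or $\ell_0<\gamma\lambda/4$. In both cases $K\le n/\ell_0$, and the groups with load below $\ell_0$ carry at most $\gamma n/4$ in total.

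Sort the remaining groups into classes $p=0,1,\dots$, where class $p$ has loads in $[2^p\ell_0,2^{p+1}\ell_0)$. Classes consisting of one group carry at most $4\delta n=\gamma n/4$ in total, by a geometric sum. Classes with at least two groups thus carry at least $\gamma n/2$.

Among the latter, choose the class that maximizes $(p+1)^2$ times its total load. Since $\sum_p(p+1)^{-2}<2$, this maximum is at least $\gamma n/4$. Let the class have $g$ groups, put $\ell=2^p\ell_0$, and include $p$ and $g$ in the label. Then

$$g\ell\ge\frac{\gamma n}{8(p+1)^2}=\Omega\Big(\frac n{\ln^2n}\Big)\gg k.\tag{S10}$$

Use this class, with $\lceil\ell/2\rceil$ donors from each group other than the seed. There are at least $g\ell/4$ donors, so $P\le8/(g\ell)$.

To undo move $i$, we pick one of at most $2\ell+i$ holders of $\sigma$ in the seed, and then its previous place. There are at most $9g/\gamma$ possible places:

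- If $p=0$, then (S10) and $K\le n/\ell_0$ give $K+1\le9g/\gamma$. The number of groups does not increase along the path.
- If $p\ge1$, the previous group still has load in $[\ell/2,2\ell)$. Any such group was originally in class $p$, in class $p-1$, or set aside. Class $p-1$ either has at most one group or, by maximality, has total load at most $8g\ell$. So it has at most $16g$ groups. The number of places is at most $17g+1\le9g/\gamma$.

Since $\theta/\ell\le4000\Lambda/\gamma$, we obtain

$$PR_i\le\frac{72}\gamma\Big(2+\frac i\ell\Big)\le C\Lambda\Big(1+\frac i\theta\Big).$$

After enlarging $C$, this bound covers Case 2 as well.

**Conclusion.** Put $L=\ln(2n/\gamma)$ in Case 1 and $L=\ln(C\Lambda/\eta)$ otherwise. Since $1+t\le e^{\eta t}/\eta$, the bound (S9) is at most

$$n^3\exp\Big\{jL-\frac{(1-\eta)j^2}{2\theta}\Big\}\le n^3\exp\Big\{\frac{\theta L^2}{2(1-\eta)}\Big\}.$$

Choose $k=\lceil2\theta(L+1)/(1-\eta)+5\ln n\rceil$. At $j=k$, the left side is at most $n^3e^{-k}\le n^{-2}$. Together with the first kind of path, this gives $\rho_n=o(1)$. Lemma S2 now yields (S8). ∎

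## Lower bounds on the formation time

Assume $\ln n\ll\theta\ll n/\ln n$, and start from a uniformly random configuration. Fix $\eta\in(0,1)$ and put

$$\omega=\Lambda^\eta\ln n,\qquad L=\ln(\theta/\omega)=(1-\eta)\ln\Lambda,\qquad k_1=\lfloor\theta L\rfloor .$$

Let $\zeta$ be the first time at which $K\le n/\omega$ or some group has size at least $k_1$. Since $k_1=o(n)$, we have $\tau_\uparrow\ge\zeta$. We show that $\zeta>t:=e^{(1-\eta)\theta L^2/2}$ w.h.p.

**Initial state.** Let $re^r=n$. By the exponential formula and (S2), the expected number of initial groups of size $k$ is at most $nr^k/k!$. As $r\le\ln n\ll\omega$, w.h.p. all initial groups are smaller than $\omega$.

Also $\mathbb E|\mathbf M|^2=n$, so $|\mathbf M|^2\le2\theta n$ w.h.p. On that event $w\ge e^{-n}$, and the initial law is at most $e^nw/(2^{Gn}\mathcal B_n)$.

**The number of groups stays large.** Let $A$ be the set where $K\le n/\omega$ and all groups have size at most $k_1$. Consider

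$$W=\sum_{1\le k\le k_1}\frac{\omega^ke^{k^2/2\theta}}{k!}.$$

The terms with $k\le\theta$ sum to at most $e^{\sqrt e\,\omega}$. Each later term is at most $(e^{1-L/2})^k\le2^{-k}$. Hence $W\le e^{2\omega}$. Applying (S1) at the point $\omega$, and then (S2), gives

$$\frac{w(A)}{2^{Gn}\mathcal B_n}\le\Big(\frac{\ln n}\omega\Big)^n\sum_{K\le n/\omega}\frac{W^K}{K!}\le e^{2n+1}\Lambda^{-\eta n}.$$

We have $\ln t=o(n\ln\Lambda)$. By Lemma S1, w.h.p. the process does not visit $A$ before time $t$.

**No group reaches size $k_1$.** Before $\zeta$, a given group gains members at rate at most $n/(K-1)\le2\omega$.

Now consider a member of a group of size $k\ge2$. The places it can propose have mean size at most $n/K\le\omega$. By (S7) and Jensen's inequality, the group loses members at rate at least

$$ke^{-(k+\omega)/\theta}\ge\tfrac12ke^{-k/\theta}.$$

Let $k_0=\lceil\omega\rceil$. Define an increasing function $u$ by $u(k)=0$ for $k\le k_0$, $u(k_0+1)=1$, and

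$$u(k+1)-u(k)=\frac{ke^{-k/\theta}}{4\omega}\,[u(k)-u(k-1)]\qquad(k>k_0).$$

Put $V=\sum_Bu(|B|)$, which is initially zero w.h.p. By the two rate bounds, groups larger than $k_0$ contribute a nonpositive drift to $V$. Each group of size $k_0$ contributes at most $2\omega$, and smaller groups contribute nothing. So the drift is at most $2\omega n$ before $\zeta$.

By optional stopping, the probability that $\zeta\le t$ and a group has size $k_1$ at time $\zeta$ is at most $o(1)+2\omega nt/u(k_1)$.

To estimate $u(k_1)$, bound it below by its last increment. Including the factors with $k\le k_0$ only lowers the product, as they are less than one. Therefore

$$\ln u(k_1)\ge\sum_{k=1}^{k_1-1}\Big(\ln\frac k{4\omega}-\frac k\theta\Big)\ge(k_1-1)\ln\frac{k_1-1}{4e\omega}-\frac{k_1^2}{2\theta}\ge\frac{\theta L^2}2-2L .$$

The last step uses $k_1-1\ge4e\theta$. Since $\theta L^2\gg\ln n$, we get $2\omega nt/u(k_1)\to0$.

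Thus $\zeta>t$ w.h.p. Letting $\eta\to0$ completes the proof of Theorem 4(b).

**Higher temperatures.** The estimates in this section use the temperature only through an upper bound on $1/\theta$. Whenever $\theta/\ln n\to\infty$, they therefore hold with $\theta$ replaced by $\min\{\theta,\sqrt n\}$, and $\tau_\uparrow$ is superpolynomial w.h.p. Passing to a subsequence proves the "only if" part of Theorem 4(a).

**Frozen states.** Take $2^G$ unanimous groups with distinct opinion vectors and sizes $2^{-G}n+O(1)$. Then $|\mathbf M|=O(1)$, and the configuration is outside the target set when $c>2^{-G}$.

Distinct opinion vectors have dot product at most $1-2/G$. By (1) and (S7), every change of group and every opinion flip lowers $\ln w$ by at least $[2^{-G}n/G-O(1)]/\theta$. For $\theta=O(\ln n)$, the expected time to the first accepted move is therefore $e^{\Omega(n/\ln n)}$. This proves Theorem 4(c). ∎
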